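\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Nearly Tight Lower Bounds for Deterministic Wake-Up on a Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An adversary wakes $k$ out of $n$ stations on a shared channel, at times of its choice. The stations know neither $k$ nor when the first of them woke. The {\it wake-up problem} asks for a slot in which exactly one station transmits. The known lower bound on the time needed by a deterministic protocol is $\Omega(k\log(n/k))$, which holds already when all the stations wake together.

We view the slots as group tests and adapt the random-scale method of Bshouty and Harcos. We prove that no deterministic protocol achieves time $O(k\log n)$, even with a global clock: on some input, every protocol needs
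$\Omega(k\log n\log\log n/\log\log\log n)$
slots. With local clocks only, it needs
$\Omega(k\log^2 n/(\log\log n)^3)$
slots.

The first bound shows that the gap left open by De Marco and Kowalski cannot be closed by a faster protocol, and that their $O(k\log n\log\log n)$ protocol is optimal up to a factor of $\log\log\log n$. The second shows that the universal radio synchronizers of Czumaj and Davies are optimal up to a factor of $(\log\log n)^2$.
\end{abstract}

\section{Introduction}

In a {\it multiple-access channel}, stations with labels in $\{1,\ldots,n\}$ share a medium whose time is divided into slots. A slot is {\it successful} if exactly one station transmits in it. An unsuccessful slot gives the stations no information. In the {\it wake-up problem}, introduced by G\k{a}sieniec, Pelc and Peleg~\cite{GPP}, an adversary wakes some $k$ stations at arbitrary times. The {\it latency} is the time from the first wake-up to the first successful slot.

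This is the basic symmetry-breaking task on a shared channel, and it is closely related to group testing~\cite{KG,Wolf}. It also underlies the fastest known deterministic algorithms for broadcasting and wake-up in directed multi-hop radio networks~\cite{CGK,CD,DM}. Two models are studied. With a {\it global clock}, an awake station knows the number of the current slot. With {\it local clocks}, it knows only how long it has been awake.

For the global clock, De Marco and Kowalski~\cite{DK} showed that the optimal latency is $\Theta(k\log(n/k)+1)$ if the stations know either $k$ or the time of the first wake-up. When they know neither, the protocol in~\cite{DK} has latency $O(k\log n\log\log n)$, and the gap was left open. A similar factor of $\log\log n$ appears in the broadcasting algorithms of~\cite{CD,DM}. Protocols for local clocks are known as {\it universal radio synchronizers}. Chlebus, G\k{a}sieniec, Kowalski and Radzik~\cite{CGKR} obtained latency $O(k\log k\log n)$. Czumaj and Davies~\cite{CD} improved this to $O(k\log k\log n/\log\log k)$, which gives wake-up in multi-hop networks in time $O(n\log^2n/\log\log n)$.

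To the best of our knowledge, the best lower bound in both models is $\Omega(k\log(n/k))$. It is the bound of Clementi, Monti and Silvestri~\cite{CMS} for selective families, and it makes no use of different wake-up times.

We show that different wake-up times are costly in both models.

\begin{theorem}\label{TH1}
For every deterministic protocol with a global clock, there is a way to wake some $k\le n^{1/100}$ stations so that the latency is
$$\Omega\left(k\log n\,\frac{\log\log n}{\log\log\log n}\right).$$
\end{theorem}

\begin{theorem}\label{TH2}
For every deterministic protocol with local clocks, there is a way to wake some $k\le n^{1/100}$ stations so that the latency is
$$\Omega\left(k\,\frac{\log^2 n}{(\log\log n)^3}\right).$$
\end{theorem}

The number $k$ depends on the protocol. In Theorem~\ref{TH1} this is necessary, by the result of~\cite{DK} for known $k$. Together with the upper bounds, the theorems show that the optimal worst-case latency per station is
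$$\log n\,(\log\log n)^{1-o(1)}\qquad\mbox{and}\qquad \frac{\log^2n}{(\log\log n)^{\Theta(1)}}$$
in the two models. We do not determine it up to a constant: factors of $\log\log\log n$ and $(\log\log n)^2$, respectively, remain.

Call a multi-hop protocol {\it non-adaptive} if the transmissions of a node depend only on $n$, its label, and the time since it woke. The wake-up algorithms of~\cite{CGKR,CD} are of this kind. Theorem~\ref{TH2} implies that they are nearly optimal in this class.

\begin{corollary}\label{Multi}
Every deterministic non-adaptive protocol needs time $\Omega(n\log^2n/(\log\log n)^3)$ to wake up some strongly connected radio network with $n$ nodes.
\end{corollary}

The proof of Theorem~\ref{TH1} starts from an idea of Bshouty and Harcos~\cite{BH}, who proved a tight bound for estimating the number of defective items in non-adaptive group testing. They draw the logarithm of this number uniformly. By accounting for all the scales at once, they show that each test spoils only a constant number of scales. At most scales, the outcomes are therefore predictable. Averaging over scales also appears in earlier work on radio networks~\cite{ABLP}.

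Our adversary picks a window of $T$ slots and wakes a burst of stations about every $G$ slots. Each slot is a group test on these stations. The hidden quantity is now $\log(T/G)$, the number of dyadic ranges of ages from which transmissions can come, and it has $\Theta(\log\log n)$ scales. We choose one of them by repeatedly halving an interval. Lemma~\ref{Main} shows that a slot is almost surely silent or almost surely busy at all but $O(\log\log\log n)$ of these scales.

Predictable outcomes do not suffice, because we must prevent {\it every} success. For simultaneous wake-ups, the pigeonhole principle gives a small set of stations with an even number of transmitters in each slot (see, e.g., \cite{NV} for such even covers). That argument pays for the busy slots too, which we cannot afford. We instead take two independent random sets of stations. We extend each so that it has an even number of transmitters wherever the {\it other} set is silent. Their union then has no successful slot. The extensions are supplied by Lemma~\ref{Cancel}.

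Theorem~\ref{TH2} uses the same construction. Its outline is that bursts force many transmissions, and a stream of stations then jams the channel. This outline comes from the lower bounds of De Marco and Stachowiak~\cite{DS} and Cai et al.~\cite{Cai} for randomized contention resolution, where every station must succeed.

Section~\ref{Def} fixes the model and the notation. Section~\ref{Pre} contains the three lemmas, and Section~\ref{LB} proves the theorems. The corollary is proved in the Appendix.

\section{Definitions and Notation}\label{Def}

Slots are numbered $0,1,2,\ldots$, and $[n]=\{1,\ldots,n\}$. Intervals are intervals of integers. An {\it item} is a pair $w=(v,s)$ of a label $v\in[n]$ and a wake-up time $s\ge0$.

A station learns nothing before the first successful slot. Hence a deterministic protocol with a global clock is described by giving, for each item $w=(v,s)$, the set $S_w\subseteq\{s,s+1,\ldots\}$ of slots in which $w$ {\it transmits}. The protocol uses local clocks if $S_{(v,s)}=s+S_{(v,0)}$ for all $v$ and $s$. We fix a protocol throughout.

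A {\it pattern} is a nonempty set $X$ of items with distinct labels. A slot is {\it successful} for $X$ if exactly one item of $X$ transmits in it. The {\it latency} of $X$ is its first successful slot minus its earliest wake-up time. It is infinite if no slot is successful.

We assume that $n$ is sufficiently large. All implied constants are absolute, and each $o(1)$ is bounded by a function of $n$ alone that tends to $0$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\section{Preliminary Results}\label{Pre}

The first lemma says that a random sample of binary vectors can be extended to a small set with sum zero, without discarding any vector of the sample.

\begin{lemma}\label{Cancel}
Let $E$ be a set with $|E|\le n^{1/100}$. Let $\theta_t\in(0,1]$ for $t\in E$, and put $\Theta=\sum_{t\in E}\theta_t$. Let $N=\lceil n^{1/10}\rceil$, and let $a_1,\ldots,a_N$ be independent, identically distributed vectors in $\mathbb{F}_2^E$ that always satisfy
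$$\prod_{t:\,a_i(t)=1}\theta_t\ge n^{-1/100}.$$
Let $1\le k\le n^{1/100}$. Then, with probability $1-o(1)$, there is a set $A$ such that
$$[k]\subseteq A\subseteq[N],\qquad \sum_{i\in A}a_i=0,\qquad |A|\le 2k+200\left(1+\frac{\Theta}{\ln n}\right).$$
\end{lemma}

\begin{proof}
Put $q=n^{-1/50}$, $D=100(1+\Theta/\ln n)$, $M=\lceil n^{7/100}\rceil$ and $\ell=\lceil n^{2/100}\rceil$. Choose $\ell$ disjoint blocks of $M$ indices in $[N]$, and fix the vectors for now.

For $0\le j\le\ell$ and $u\in\mathbb{F}_2^E$, let $d_j(u)$ be the smallest size of a set of indices from the first $j$ blocks whose vectors sum to $u$. If there is no such set, then $d_j(u)=\infty$. Define
$$Z_j=\sum_u q^{d_j(u)}\qquad\mbox{and}\qquad P_j(u)=\frac{q^{d_j(u)}}{Z_j}.$$
The support of a sum lies in the union of the supports of its terms. Thus $q^{d_j(u)/2}\le\prod_{t:u(t)=1}\theta_t$, and
\begin{equation}\label{part}
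\sum_u q^{d_j(u)/2}\le\prod_{t\in E}(1+\theta_t)\le e^{\Theta}.
\end{equation}
In particular, $1=Z_0\le Z_1\le\cdots\le Z_\ell\le e^\Theta$. It also follows from (\ref{part}) that
$$\Pr_{u\sim P_j}[d_j(u)>D]\le q^{D/2}e^\Theta=\frac1n.$$

Since $d_j\le d_{j-1}$, we have $P_j\ge (Z_{j-1}/Z_j)P_{j-1}$. The total variation distance between $P_j$ and $P_{j-1}$ is therefore at most $1-Z_{j-1}/Z_j\le\ln(Z_j/Z_{j-1})$. Choose $j\in[\ell]$ uniformly. The logarithms telescope, so
\begin{equation}\label{short}
\Pr_{j,\,u\sim P_j}[d_{j-1}(u)>D]\le\frac1n+\frac{\Theta}{\ell}=o(1).
\end{equation}

We now run a heat-bath chain. Draw $u_0\sim P_j$. For $r=1,\ldots,k$, do the following.
\begin{enumerate}
\item Choose $i_r$ uniformly from block $j$, independently of the past, and put $z_r=u_{r-1}+a_{i_r}$.
\item Choose $i'_r$ from block $j$, giving each index $i$ a probability proportional to $P_j(z_r+a_i)$. Put $u_r=z_r+a_{i'_r}$.
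\end{enumerate}
Condition on $j$. If $u_{r-1}\sim P_j$, then $i_r$ and $i'_r$ have the same conditional distribution given $z_r$. As $u_{r-1}=z_r+a_{i_r}$, this gives $u_r\sim P_j$. By induction, $u_k\sim P_j$.

Adding a vector of block $j$ changes $d_j$ by at most one. So any two of the $M$ weights in step 2 are within a factor $q^{-2}$ of each other. In both steps, then, each index has conditional probability at most $q^{-2}/M$ given the past. The $2k$ indices $i_r,i'_r$ are thus distinct, except with probability at most
$$2k^2q^{-2}/M\le 2n^{-1/100}.$$

By construction,
$$u_0+u_k+\sum_{r=1}^k(a_{i_r}+a_{i'_r})=0.$$
By (\ref{short}), with probability $1-o(1)$, the vector $u_0+u_k$ is the sum over a set of at most $2D$ indices from the first $j-1$ blocks. That set is disjoint from block $j$. Hence, with probability $1-o(1)$, the indices $i_1,\ldots,i_k$ are distinct and belong to a set of size at most $2k+2D$ whose vectors sum to zero.

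Finally, let the vectors be random again. They are independent of $i_1,\ldots,i_k$. By symmetry, all $k$-subsets of $[N]$ have the same probability of lying in such a set. This probability must be $1-o(1)$.\qed
\end{proof}

The next lemma produces patterns of large latency. In the quantity $H$ below, a slot costs little if it is likely to be busy or if it has a small weight.

\begin{lemma}\label{Jam}
Let $J$ be an interval of $T\le n^{1/100}$ slots, with $T$ even. Let $\theta_t\in(0,1]$ for $t\in J$. Let $\mu$ be a distribution on items with wake-up times in $J$ such that
\begin{enumerate}
\item[(i)] every label has probability at most $n^{-1/2}$;
\item[(ii)] the wake-up time is in the first half of $J$ with probability at least $1/5$;
\item[(iii)] $\prod_{t\in S_w\cap J}\theta_t\ge n^{-1/100}$ for every $w$ in the support of $\mu$.
\end{enumerate}
Let $11\le k\le T$ be an integer, and put
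$$\mu_t=\Pr_{w\sim\mu}[t\in S_w],\qquad H=\sum_{t\in J}\theta_t(1-\mu_t)^k.$$
Then there is a pattern with $O(k+H/\ln n)$ items and latency at least $T/2$.
\end{lemma}

\begin{proof}
Draw two independent sequences of $N=\lceil n^{1/10}\rceil$ independent items from $\mu$. By (i), all $2N$ labels are distinct with probability $1-o(1)$.

For $b\in\{1,2\}$, let $Y_b$ consist of the first $k$ items of sequence $b$. Let $E_b$ be the set of slots of $J$ in which no item of $Y_b$ transmits. The expectation of $\sum_{t\in E_b}\theta_t$ is $H$, so this sum is at most $10H$ with probability at least $9/10$. By (ii), some item of $Y_1$ wakes in the first half of $J$ with probability at least $1-(4/5)^{11}>9/10$.

The first sequence is independent of $E_2$. Condition on $E_2$, and apply Lemma~\ref{Cancel} to the indicator vectors of $S_w\cap E_2$, where $w$ runs over the first sequence. Its hypothesis holds by (iii). With probability $1-o(1)$, we get a subsequence $X_1\supseteq Y_1$ with an even number of transmitters in every slot of $E_2$. In the same way, the second sequence contains $X_2\supseteq Y_2$ with an even number of transmitters in every slot of $E_1$.

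All these events hold together with positive probability. In that case $X=X_1\cup X_2$ is a pattern with $O(k+H/\ln n)$ items. Suppose that exactly one of its items transmits in a slot $t\in J$, say an item of $X_1$. Then $Y_2$ is silent in $t$, so $t\in E_2$. But $X_1$ has an even number of transmitters in such a slot, a contradiction.

No item is awake before $J$, and some item wakes in its first half. The latency is therefore at least $T/2$.\qed
\end{proof}

We turn to the main lemma, which is our counterpart of the scale lemma of~\cite{BH}. Put
$$h=\left\lfloor\tfrac12\log\log n\right\rfloor,\qquad R=2\lceil\ln^2n\rceil,\qquad U=R^{2^{h+1}},\qquad \kappa=\frac{1}{h\ln n}.$$
Then $U=n^{o(1)}$ and $R\ge h^4$. The number $\kappa$ will be the rate at which sampled stations wake.

Let $I=[a,b]\subseteq[1,2^{h+1}]$. Partition $[0,U)$ into consecutive intervals of length $R^b$, the {\it $I$-windows}. Partition each of them into consecutive intervals of length $R^a$, the {\it $I$-cells}. For a set $\cS$ of items, define
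$$p_\cS(s,t)=\frac1n\,\big|\{v\in[n]: (v,s)\in\cS,\ t\in S_{(v,s)}\}\big|.$$
The {\it load} of a slot $t\in[0,U)$ is
$$\phi(I,\cS,t)=\sum_{s}\min\left(R^{-a},\,\kappa\, p_\cS(s,t)\right),$$
where $s$ runs over the $I$-window containing $t$. Up to a constant factor, the load is the expected number of bursts that transmit in $t$, when one burst of $\kappa R^a$ stations wakes at a random time in each cell.

\begin{lemma}\label{Main}
Let $I_0=[1,2^{h+1}]$. For $0\le i<h-1$, let $I_{i+1}$ be the lower or the upper half of $I_i$, chosen by an independent fair coin. Let $\cS_0\supseteq\cS_1\supseteq\cdots\supseteq\cS_h$ be sets of items, where $\cS_0$ is fixed and $\cS_{i+1}$ is determined by $I_0,\ldots,I_i$. Call $i\in[0,h)$ {\em critical} for a slot $t$ if
$$\phi(I_i,\cS_i,t)\ge h^{-3}\qquad\mbox{and}\qquad \phi(I_i,\cS_{i+1},t)\le 2\ln h.$$
Then, for every $t\in[0,U)$, the expected number of critical $i$ is $O(\log h)$.
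\end{lemma}

\begin{proof}
Let $I=[a,b]$ have halves $I'=[a,c]$ and $I''=[c+1,b]$. We claim that, for every $\cS$,
\begin{equation}\label{split}
\phi(I',\cS,t)+\phi(I'',\cS,t)\le\phi(I,\cS,t)+\frac1R.
\end{equation}
The $I'$-window of $t$ lies in its $I$-window, which is also its $I''$-window. For each of the $R^c$ times $s$ in the $I'$-window, the terms for $I'$ and $I$ are equal, and the term for $I''$ is at most $R^{-c-1}$. For every other $s$, there is no term for $I'$, and the term for $I''$ is at most the term for $I$. This proves (\ref{split}).

Write $\phi_i=\phi(I_i,\cS_i,t)$ and $\psi_i=\phi(I_i,\cS_{i+1},t)$, so that $\psi_i\le\phi_i$. Applying (\ref{split}) to $\cS_{i+1}$ gives
\begin{equation}\label{halve}
\E[\phi_{i+1}\mid I_0,\ldots,I_i]\le\frac{\psi_i}{2}+\frac1{2R}.
\end{equation}

Let $\sigma$ be the first $i$ with $\psi_i\le2\ln h$. No earlier $i$ is critical, and if $\sigma$ does not exist, none is. The event $\sigma=i$ is determined by $I_0,\ldots,I_i$. Conditioned on $I_0,\ldots,I_\sigma$, induction with (\ref{halve}) gives
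$$\E[\phi_{\sigma+j}]\le2^{1-j}\ln h+\frac1R\qquad (1\le j<h-\sigma).$$
By Markov's inequality, the expected number of critical $i$ is at most
$$1+\sum_{j\ge1}\min\left(1,2^{1-j}h^3\ln h\right)+\frac{h^4}{R}=O(\log h).\eqno\qed$$
\end{proof}

\section{The Lower Bounds}\label{LB}

We begin with the global clock, using the notation of Lemma~\ref{Main}.

\medskip\noindent
{\bf Theorem \ref{TH1}.} {\em For every deterministic protocol with a global clock, there is a way to wake some $k\le n^{1/100}$ stations so that the latency is $\Omega(k\log n\log\log n/\log\log\log n)$.}

\begin{proof}
Draw $I_0,\ldots,I_{h-1}$ as in Lemma~\ref{Main}. Let $G_i$ and $T_i$ be the lengths of the $I_i$-cells and the $I_i$-windows. Each $I_i$ has at least four elements. Hence $T_i\ge R^4$, and each window has an even number of cells.

We first discard the items that often transmit in slots of small load. Let $\cS_0=[n]\times[0,U)$ and
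$$m=\frac{\ln n}{100\ln h}.$$
Given $\cS_i$, write $p_i=p_{\cS_i}$ and $\phi_i(t)=\phi(I_i,\cS_i,t)$. Say that $w=(v,s)\in\cS_i$ is {\it exposed} in a slot $t\in S_w$ if $s$ and $t$ lie in the same $I_i$-window and
$$\phi_i(t)<h^{-3},\qquad \kappa\,p_i(s,t)<1/G_i.$$
Let $\cS_{i+1}$ consist of the items of $\cS_i$ that are exposed in at most $m$ slots.

Fix a slot $t$ in which some item is exposed. Each time $s$ with an exposed item has $n\,p_i(s,t)$ such items, and contributes $\kappa\,p_i(s,t)$ to $\phi_i(t)$. So at most $n\phi_i(t)/\kappa\le n/(\kappa h^3)$ items are exposed in $t$. Summing over $t$ and over the $h$ rounds, we get
\begin{equation}\label{few}
|\cS_0\setminus\cS_h|\le h\cdot\frac{nU}{\kappa h^3m}=\frac{100\ln h}{h}\,nU=o(|\cS_0|).
\end{equation}

Next, choose $i\in[0,h)$ uniformly, and write $G=G_i$ and $T=T_i$. Choose an $I_i$-window $J$ uniformly. From each cell of $J$ choose one slot, uniformly and independently, and let $B$ be the set of these $T/G$ slots. For $t\in J$, define
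$$\theta_t=\begin{cases}1/h&\mbox{if $\phi_i(t)<h^{-3}$ and $\kappa\,p_i(s,t)<1/G$ for all $s\in B$,}\\ 1&\mbox{otherwise,}\end{cases}$$
and
$$\xi_t=\exp\Big(-\kappa G\sum_{s\in B}p_{i+1}(s,t)\Big).$$

We bound the expectation of $\theta_t\xi_t$ over $B$, with everything else fixed. Put $\psi_i(t)=\phi(I_i,\cS_{i+1},t)$.

Suppose that $\phi_i(t)<h^{-3}$. A time $s\in J$ with $\kappa\,p_i(s,t)\ge1/G$ lies in $B$ with probability $1/G$, and it contributes exactly $1/G$ to $\phi_i(t)$. Hence
$$\E_B[\theta_t]\le \frac1h+\phi_i(t)\le\frac2h.$$

Suppose that $\psi_i(t)>2\ln h$. We use $e^{-y}\le1-\frac12\min(1,y)$ for $y\ge0$, and the independence of the cells $C$ of $J$:
\begin{align*}
\E_B[\xi_t]&\le\prod_{C}\Big(1-\frac1{2G}\sum_{s\in C}\min\big(1,\kappa G\,p_{i+1}(s,t)\big)\Big)\\
&\le e^{-\psi_i(t)/2}\le\frac1h.
\end{align*}

If neither case applies, then $i$ is critical for $t$, and we use $\theta_t\xi_t\le1$. Given the intervals and $i$, a uniform slot of $J$ is uniform in $[0,U)$. Lemma~\ref{Main} therefore gives
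\begin{equation}\label{cost}
\E\Big[\frac1T\sum_{t\in J}\theta_t\xi_t\Big]\le\frac2h+\frac{O(\log h)}{h}=O\Big(\frac{\log h}{h}\Big).
\end{equation}

Given the intervals and $i$, a uniform element of $B$ is also uniform in $[0,U)$. By (\ref{few}), the expected fraction of $[n]\times B$ outside $\cS_{i+1}$ is $o(1)$. By (\ref{cost}) and Markov's inequality, we can fix all the random choices so that
$$\sum_{t\in J}\theta_t\xi_t=O\Big(\frac{T\log h}{h}\Big)\qquad\mbox{and}\qquad |\cS_{i+1}\cap([n]\times B)|\ge\frac34\,n|B|.$$

Let $\mu$ be uniform on $\cS_{i+1}\cap([n]\times B)$. We check the conditions of Lemma~\ref{Jam}. Every label has probability at most $4/(3n)$, which gives (i). Half of $B$ lies in the first half of $J$, so that half has probability at least $1/4$, which gives (ii). If $w$ is in the support of $\mu$, $t\in S_w\cap J$ and $\theta_t<1$, then $w$ is exposed in $t$. There are at most $m$ such slots, and $h^{-m}=n^{-1/100}$, which gives (iii).

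Apply the lemma with sample size $k_0=\lceil\kappa T\rceil$, noting that $11\le k_0\le T$. Since $k_0\ge\kappa G|B|$ and $\mu_t\ge|B|^{-1}\sum_{s\in B}p_{i+1}(s,t)$, we have $(1-\mu_t)^{k_0}\le\xi_t$. Thus $H=O(T\log h/h)$. We obtain a pattern with latency at least $T/2$ whose number of items is
$$k=O\Big(\kappa T+\frac{H}{\ln n}\Big)=O\Big(\frac{T\log h}{h\ln n}\Big).$$
Since $T\le U=n^{o(1)}$ and $h=\Theta(\log\log n)$, the theorem follows.\qed
\end{proof}

With local clocks, a station cannot concentrate its transmissions on particular slots, and the contributions of all the scales add up.

\medskip\noindent
{\bf Theorem \ref{TH2}.} {\em For every deterministic protocol with local clocks, there is a way to wake some $k\le n^{1/100}$ stations so that the latency is $\Omega(k\log^2n/(\log\log n)^3)$.}

\begin{proof}
Put $L=2\lceil\ln n\rceil$ and $m=\ln n/(200\ln L)$. Let $r$ be the largest integer with $L^{2r+4}\le n^{1/200}$. Both $m$ and $r$ are $\Theta(\log n/\log\log n)$. All the patterns below have $O(n^{1/200})$ items.

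For $j\in[r]$, call a label $v$ {\it quiet at scale $j$} if
$$\big|S_{(v,0)}\cap[L^{2j},L^{2j+2})\big|\le m.$$

Suppose first that at least $\sqrt n$ labels are quiet at some scale $j$. Let $\mu$ be uniform on the items $(v,0)$ with these labels, and let $J=[0,L^{2j+2})$. Put $\theta_t=1$ for $t<L^{2j}$, and $\theta_t=L^{-2}$ for the other slots of $J$. Conditions (i) and (ii) of Lemma~\ref{Jam} are immediate, and (iii) holds because $L^{-2m}=n^{-1/100}$. Take sample size $11$. Then
$$H\le\sum_{t\in J}\theta_t\le2L^{2j}.$$
The lemma gives a pattern with $k=O(L^{2j-1})$ items and latency at least $L^{2j+2}/2=\Omega(kL^3)$. This is more than we need.

Otherwise, at least $n-r\sqrt n\ge n/2$ labels are quiet at no scale. Let $V$ be the set of these labels, and put
$$T_0=L^{2r+2},\qquad T=L^{2r+4},\qquad W=rm=\Theta\Big(\frac{\log^2n}{(\log\log n)^2}\Big).$$
The ranges belonging to different scales are disjoint. So $|S_{(v,0)}\cap[0,T_0)|\ge W$ for every $v\in V$.

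Let $J=[0,T)$, let $\mu$ be uniform on $V\times J$, and let $\theta_t=1$ for all $t\in J$. The three conditions of Lemma~\ref{Jam} hold. If $t\in[T_0,T)$ and $v\in V$, then every $a\in S_{(v,0)}\cap[0,T_0)$ gives an item $(v,t-a)$ that transmits in $t$. Hence $\mu_t\ge W/T$ for these slots.

Take sample size $k_0=\lceil T\ln L/W\rceil$, which satisfies $11\le k_0\le T$. Then $(1-\mu_t)^{k_0}\le1/L$ for $t\in[T_0,T)$, and so
$$H\le T_0+\frac TL\le\frac{2T}{L}.$$
Since $W\le L^2$, we obtain a pattern with
$$k=O\Big(k_0+\frac{T}{L^2}\Big)=O\Big(\frac{T\ln L}{W}\Big)$$
items. Its latency is at least $T/2=\Omega(kW/\ln L)$, as required.\qed
\end{proof}

\section*{Appendix}

A {\it radio network} is a directed graph on $[n]$ that is unknown to its nodes. A sleeping node wakes when the adversary wakes it, or after a slot in which exactly one of its in-neighbors transmits. Time is counted from the first wake-up until all the nodes are awake.

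\medskip\noindent
{\bf Corollary \ref{Multi}.} {\em Every deterministic non-adaptive protocol needs time $\Omega(n\log^2n/(\log\log n)^3)$ to wake up some strongly connected radio network with $n$ nodes.}

\begin{proof}
A non-adaptive protocol is a protocol with local clocks in the sense of Section~\ref{Def}. Set aside one label $z$. While at least $n/2$ other labels are unused, apply Theorem~\ref{TH2} to the protocol restricted to them. This gives patterns $X_1,\ldots,X_r$ with disjoint sets of labels and total size $\Omega(n)$. Each $X_i$ has latency at least $\tau|X_i|$, where $\tau=\Omega(\log^2n/(\log\log n)^3)$.

Let $x_i$ be a station of $X_i$ with the earliest wake-up time, and let $x_{r+1}=z$. Put an edge from every station of $X_i$ to $x_{i+1}$, from every unused node to $z$, and from $z$ to every other node. This graph is strongly connected.

The adversary wakes $x_1$ at time $0$. Once $x_i$ wakes, for $i\le r$, the adversary wakes the other stations of $X_i$ at their prescribed offsets from $x_i$. Shifting a pattern in time does not change its latency, because the clocks are local.

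While $z$ sleeps, the unused nodes sleep, and only $x_2,\ldots,x_{r+1}$ can be woken by a transmission. During this time the awake in-neighbors of $x_{i+1}$ all belong to $X_i$. So $x_{i+1}$ wakes at least $\tau|X_i|$ slots after $x_i$. Hence $z$ sleeps for at least $\tau\sum_i|X_i|=\Omega(n\tau)$ slots.\qed
\end{proof}

\end{document}
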